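# Truthful Data Acquisition via a Pointwise Inequality

Claude

*Autonomous unpublished manuscript*

## Abstract

We revisit the problem of buying datasets from several providers when the buyer has a budget and no test data. Chen, Shen and Zheng gave mechanisms for two settings: (1) a single purchase, and (2) purchases repeated on independent days. Their main theorem says that these mechanisms are truthful, individually rational, budget feasible and symmetric. We give an elementary proof. After one use of Bayes' rule, the true dataset maximizes the integrand of the expected payment at every value of the other providers' data. The equality case yields the sensitivity guarantees. The proof uses no divergence, variational formula or tensor rank theorem. It also handles reports with zero point-wise mutual information, where the original argument has a gap.

## 1 Introduction

A buyer who cannot check the data she purchases can still compare one provider's report with the reports of the others. Chen, Shen and Zheng [1] use this idea to design bounded payments based on point-wise mutual information (PMI). Their main theorem establishes truthfulness, individual rationality (IR), budget feasibility and symmetry. It is Theorem 6.1 of [1] for repeated acquisition, together with Theorem 5.1 for one-time acquisition. They also give conditions for *sensitivity*, meaning that a report with a wrong posterior earns strictly less.

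Their proofs compare expected payments through divergences between distributions, with separate arguments for the two mechanisms. We make the comparison before taking the expectation. Fix the other providers' data, and let $a$ and $b$ be its PMI with the true and the reported dataset. In both mechanisms, the expected score is the average of a function $\ell(a,b)$. It suffices to check
$$\ell(a,b)\le \ell(a,a).$$
For repeated acquisition, this is the definition of the convex conjugate that appears in the payment. For one-time acquisition, it is $\log x\le x-1$.

| Step | Proof in [1] | Proof here |
|---|---|---|
| Repeated acquisition | $f$-divergence, its variational bound, and the description of the optimizers | definition of $f^*$ |
| One-time acquisition | optimality of the log score | $\log x\le x-1$ |
| Sensitivity | four arguments, one per mechanism and type of parameter space | one equality case |
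| Kruskal rank condition | iteration of a cited rank inequality | one product of test functions |

When the PMI is positive, we prove the statements of [1] under their original hypotheses. When it can vanish, some care is necessary, because the most permissive reading of those statements is false (Examples 5.1 and 6.1). In that case we prove the one-time theorem with the lower bound that [1] itself computes. We prove the repeated theorem for all distributions, reading $1/0$ as $\infty$ in its score.

## 2 Related Work

Peer prediction was introduced by Miller, Resnick and Zeckhauser [2]. The scores in [1] come from Kong and Schoenebeck [3], who use the variational bound of Nguyen, Wainwright and Jordan [4]. The Bayes identity in our Lemma 4.1 is used in [1, 3]. Later work gives short truthfulness proofs for the unnormalized logarithmic score [5, 6]. For positive PMI, our one-time truthfulness argument is the standard proof that this score is proper, and we claim no saving in that case alone.

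The ingredients of our proof are classical. The inequality for $f^*$ is the Fenchel–Young inequality, which also underlies [4]. Viewing a report as the choice of a supporting line goes back at least to Savage [7]. The closest arguments we know are those of Menon and Ong [8] and Schoenebeck and Yu [9, Lemma 7.1], which express the loss from a wrong density ratio through a Bregman divergence. We need only the sign of the loss. We therefore never identify it with a divergence, and an infinite ratio $1/\mathrm{PMI}$ takes one extra line.

The Kruskal rank condition is derived in [1] from a lemma of Sidiropoulos and Bro [10]; see [11] for generalizations. We replace that lemma with the familiar device, as in Lagrange interpolation, of multiplying factors that each vanish on some of the unwanted points.

It is known that putting a floor under the log score can destroy properness (see, e.g., [12]). We have not seen the sharp margin of Theorem 5.1, or its verification for the constants of [1], elsewhere.

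## 3 Model

We use the model of [1]. There are $n\ge2$ providers and a parameter $\theta\in\Theta$ with a positive prior $p(\theta)$. Provider $i$ holds a dataset $D_i$ of $N_i$ points that are i.i.d. given $\theta$. Either $\Theta$ is finite, in which case integrals over $\Theta$ are sums, or the model is an exponential family with a conjugate prior. Logarithms are natural.

**Assumption 3.1.** Given $\theta$, the datasets are independent. The analyst can compute the posterior $p(\theta|D)$ of every dataset $D$ that a provider may report.

**Definition 3.1 (Truthfulness).** A payment rule is *truthful* if, against truthful peers, reporting $D_i$ maximizes provider $i$'s expected payment conditional on $D_i$, for every $i$ and $D_i$.

**Definition 3.2 (Sensitivity).** Call a report *accurate* if it has the same posterior as the true dataset. A rule is *sensitive* if, against peers who report accurately, the true dataset is an optimal report and every inaccurate report earns strictly less in expectation than every accurate one.

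**Definition 3.3.** A rule is *IR* if its payments are nonnegative, and *budget feasible* if they always total at most the budget $B>0$. It is *symmetric* if relabeling the providers relabels their payments.

Both mechanisms compute a score $s_i\in[L,R]$ by a formula common to all providers, where $L<R$ are constants. They then pay
$$r_i=\frac Bn\cdot\frac{s_i-L}{R-L}\in\Big[0,\frac Bn\Big].\tag{1}$$
Any such rule is IR, budget feasible and symmetric. It ranks reports by their expected scores, so only the scores remain to be studied.

## 4 Preliminaries

### 4.1 Exponential Family

The conjugate densities of an exponential family with log partition function $A$ are
$$g(\lambda)\exp\big[\nu\,\theta^T\bar\tau-\nu A(\theta)\big],\qquad \lambda=(\nu,\nu\bar\tau),$$
where $g$ is the normalizing constant. They are positive on $\Theta$, and the exponent is linear in $\lambda$. We write $\lambda_0$ for the parameter of the prior and $\lambda_D$ for that of $p(\theta|D)$. Parameters giving the same density are identified.

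### 4.2 Point-wise Mutual Information

Fix a provider $i$ and let $Y=D_{-i}$ be the peers' data. For a dataset $D$ of provider $i$, define
$$K_D(y)=\mathrm{PMI}(D,y)=\int_\Theta\frac{p(\theta|D)\,p(\theta|y)}{p(\theta)}\,d\theta .$$
As in [1], these values are taken to be finite. If the peers' reports are jointly impossible, we set the PMI to $0$; this does not occur when they report accurately.

We write $K_D$ for the random variable $K_D(Y)$. Expectations and probabilities without conditioning refer to the marginal law of $Y$.

**Lemma 4.1.** For every dataset $D$,
$$p(y)K_D(y)=\int_\Theta p(\theta|D)\,p(y|\theta)\,d\theta.\tag{2}$$
Consequently, $\mathbb E[K_D]=1$, and $\mathbb E[u(Y)\mid D_i=D]=\mathbb E[K_D\,u(Y)]$ for every bounded $u$.

We say that the PMI *separates posteriors* if, for every provider, true dataset $D$ and report $D'$,
$$K_{D'}=K_D\ \text{ almost surely}\quad\Longrightarrow\quad p(\theta|D')=p(\theta|D).$$
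This is a property of the model and does not involve the mechanism.

**Lemma 4.2.** Suppose that each provider's score depends only on PMI values between his report and the peers' joint reports. Suppose also that, against truthful peers, a provider who holds $D$ and reports $D'$ has finite expected score $\mathbb E[\ell(K_D,K_{D'})]$.

1. If $\ell(a,b)\le\ell(a,a)$ for all PMI values $a,b$, the rule is truthful.
2. If, in addition, the inequality is strict for $b\ne a$, the rule is sensitive if and only if the PMI separates posteriors.

Both lemmas are proved in Appendix A.

## 5 One-time Data Acquisition

The first mechanism of [1] requires constants $L<R$ such that the logarithm of every positive PMI value lies in $[L,R]$.

> **Mechanism 1 (one-time acquisition [1]).**
> 1. Collect the reports $\tilde D_1,\dots,\tilde D_n$.
> 2. Set $s_i=\log\mathrm{PMI}(\tilde D_i,\tilde D_{-i})$ if this PMI is positive, and $s_i=L$ otherwise.
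> 3. Pay according to (1). In particular, a zero PMI is paid nothing.

**Theorem 5.1.** Mechanism 1 is IR, budget feasible and symmetric. It is truthful in each of the following cases:

- **(a)** The PMI is positive for every report and every possible value of $Y$. This includes the exponential family, with any valid $L$ and $R$.
- **(b)** Every positive PMI value $a$ satisfies $\log a>L+1$.
- **(c)** $\Theta$ is finite and $L$ is the lower bound computed in [1, Appendix C.2].

Cases (a) and (c) cover both classes of models in [1]. Any other valid lower bound satisfies (b) once it is decreased by more than $1$.

Some such condition is needed. The proof in [1] treats a zero PMI as an event of probability zero, which is correct for a truthful report but can fail for a misreport.

**Example 5.1.** Let $\theta\in\{0,1\}$ with $p(1)=\varepsilon$. Provider 2 observes $\theta$. Provider 1 observes either $\theta$ or a blank, according to an independent fair coin. The smallest positive PMI is $1$, so every $L\le0$ is a valid lower bound.

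A provider holding a blank scores $0$ by reporting it. By reporting the value $0$, he has expected score
$$-(1-\varepsilon)\log(1-\varepsilon)+\varepsilon L=\varepsilon(1+L)+O(\varepsilon^2).$$
For any $L\in(-1,0]$, this is positive when $\varepsilon$ is small. Thus the margin $1$ in (b) cannot be reduced.

We turn to sensitivity. For finite $\Theta$ and finite data supports, let $Q_{-i}$ be the matrix with entries $p(\theta|y)$. Let $G_j$ be the matrix with entries $p(\theta|d)$, where $d$ is a single data point of provider $j$. In both matrices, the columns are indexed by $\theta$ and the rows by outcomes of positive probability. The *Kruskal rank* $k_j$ is the largest $k$ such that every $k$ columns of $G_j$ are linearly independent. For an exponential family, let
$$h_y(\lambda)=\frac{g(\lambda)}{g(\lambda+\lambda_y-\lambda_0)}.$$

**Theorem 5.2.** In each case of Theorem 5.1, the following hold.

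1. For finite $\Theta$, Mechanism 1 is sensitive if every $Q_{-i}$ has rank $|\Theta|$.
2. For finite $\Theta$, it is sensitive if $\sum_{j\ne i}(k_j-1)N_j+1\ge|\Theta|$ for every $i$.
3. For an exponential family, it is sensitive if and only if $\Pr[h_Y(\lambda_{D'})\ne h_Y(\lambda_D)]>0$ for every provider, true dataset $D$ and report $D'$ with $\lambda_{D'}\ne\lambda_D$.

These correspond to Theorem 5.2, Corollary 5.1 and Theorem 5.3 of [1]. Appendix B contains the proofs.

## 6 Multiple-time Data Acquisition

Now the parameter and the datasets are drawn independently from the same distribution on each of $T$ days, and day $t$ has budget $B^{(t)}$. Let $f:\mathbb R\to\mathbb R$ be convex and differentiable with $f'\in[0,U]$. Suppose that its convex conjugate
$$f^*(z)=\sup_x\,\{xz-f(x)\}$$
is bounded on $[0,U]$. Define
$$\phi(b)=f'(1/b)\quad(b>0),\qquad \phi(0)=\lim_{x\to\infty}f'(x).$$
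The limit exists and lies in $[0,U]$ because $f'$ is nondecreasing. The scores below are therefore bounded for every data distribution. Let $[L,R]$, with $L<R$, be any fixed interval containing them.

> **Mechanism 2 (multiple-time acquisition [1]).**
> 1. On each day $t$, collect the reports $\tilde D^{(t)}_1,\dots,\tilde D^{(t)}_n$.
> 2. For $t<T$, wait until the reports of day $t+1$ are in. Then pay for day $t$ by (1), with budget $B^{(t)}$ and score
> $$s_i=\phi\big(\mathrm{PMI}(\tilde D_i^{(t)},\tilde D_{-i}^{(t+1)})\big)-f^*\Big(\phi\big(\mathrm{PMI}(\tilde D_i^{(t)},\tilde D_{-i}^{(t)})\big)\Big).$$
> 3. For day $T$, split the budget equally, or use Mechanism 1 in one of the cases of Theorem 5.1.

**Theorem 6.1.** For every such $f$, Mechanism 2 is IR, budget feasible, truthful and symmetric in all $T$ rounds. Truthfulness holds even against deviations that depend on the observed history.

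**Theorem 6.2.** If $f$ is strictly convex, statements 1–3 of Theorem 5.2 hold for Mechanism 2 in the first $T-1$ rounds. No positivity or boundedness assumption on the PMI is needed.

Appendix C contains the proofs.

For positive PMI, the score above is exactly that of [1]. For zero PMI, a footnote in [1] suggests proceeding as in Mechanism 1. We use the limit $\phi(0)$ because paying nothing whenever one of the two PMI values vanishes is not truthful.

**Example 6.1.** Apply that zero-payment rule to Example 5.1, with $\varepsilon=1/2$ and a strictly convex $f$. Reporting a blank always scores $f'(1)-f^*(f'(1))=f(1)$, so $L\le f(1)$. If provider 1 truthfully reports $0$, he scores $L$ when the next day's parameter is $1$. Otherwise he scores $f'(1/2)-f^*(f'(1/2))<f(1)$. He therefore prefers to report a blank.

## 7 Discussion

The proof treats the payment and the data model separately. The payment supplies a scalar inequality, which gives truthfulness. The model determines whether the PMI separates posteriors, which decides sensitivity. This explains why the two mechanisms have the same sensitivity conditions.

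We do not recover one auxiliary claim of [1, Appendix C.5], because it fails as stated. The claim bounds the loss in expected score from below by the norm of the posterior error times the least singular value of the matrix $(p(y|\theta))$. Let $\theta$ be a uniform bit, let $D_2=\theta$, and let $D_1$ be a bit that equals $\theta$ with probability $1/2+\delta$. For provider 1 the singular value is $1$. Flipping his bit moves the posterior by $2\sqrt2\,\delta$, but it loses only $2\delta\log\frac{1+2\delta}{1-2\delta}=O(\delta^2)$. None of the theorems above depends on that claim.

## Broader Impact

This work is theoretical. Its practical consequence is that an implementation must treat zero PMI carefully, since an unsuitable default payment can reward fabricating or withholding data.

## A Mathematical Background

**Proof of Lemma 4.1.** Substituting $p(y)p(\theta|y)/p(\theta)=p(y|\theta)$ into the definition of $K_D$ gives (2). The right side of (2) is a probability density in $y$. By conditional independence, it is the density of $Y$ given $D_i=D$. ∎

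**Proof of Lemma 4.2.** The loss from reporting $D'$ in place of $D$ is
$$\mathbb E\big[\ell(K_D,K_D)-\ell(K_D,K_{D'})\big].$$
The integrand is nonnegative, which proves part 1.

Under the hypothesis of part 2, the loss is zero exactly when $K_{D'}=K_D$ almost surely. Accurate reports thus lose nothing, and every inaccurate report loses something exactly when the PMI separates posteriors. Finally,
$$p(\theta|D_{-i})\propto p(\theta)\prod_{j\ne i}\frac{p(\theta|D_j)}{p(\theta)},$$
so accurate peers produce the same scores as truthful peers. ∎

## B One-time data acquisition

### B.1 Bounding log-PMI: the finite case

This subsection is needed only for case (c). It checks that the constant chosen in [1] has the margin required in (b).

Let $m=|\Theta|$ and $\kappa=\max_\theta p(\theta)/\min_\theta p(\theta)$. Let $V_j$ be the ratio of the largest entry of $G_j$ to its smallest positive entry. For a nonempty set $J$ of providers, put
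$$N_J=\sum_{j\in J}N_j,\qquad \rho_J=\kappa^{N_J-1}\prod_{j\in J}V_j^{N_j},\qquad \eta_J=\frac1{1+m\rho_J}.$$
The lower bound of [1], for reports of the sizes $N_j$, is $L=\log\min_i\big(\eta_{\{i\}}\,\eta_{[n]\setminus\{i\}}\big)$.

**Claim B.1.** Every positive PMI value is at least $4e^L$.

*Proof.* The posterior given the data points $d$ reported by $J$ is proportional to $p(\theta)^{1-N_J}\prod_d p(\theta|d)$. Any two of its positive entries therefore have ratio at most $\rho_J$. If its support has size $s$, each positive entry is at least
$$\frac1{1+(s-1)\rho_J}\ge\frac{m+1}{s}\,\eta_J.$$
After clearing denominators, this last inequality reads $(m+1-s)(\rho_J-1)\ge0$.

Suppose that $\mathrm{PMI}(D,y)>0$. The supports of the two posteriors, of sizes $s$ and $s'$, then share $c\ge1$ points. By Cauchy–Schwarz, the sum of $1/p(\theta)$ over these points is at least $c^2$. Also $2\sqrt{ss'}\le s+s'\le m+c\le c(m+1)$. Hence
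$$\mathrm{PMI}(D,y)\ge\frac{c^2(m+1)^2}{ss'}\,\eta_{\{i\}}\,\eta_{[n]\setminus\{i\}}\ge4e^L.\qquad∎$$

### B.2 Missing proofs

**Proof of Theorem 5.1.** IR, budget feasibility and symmetry follow from (1). Since $4>e$, Claim B.1 reduces case (c) to case (b).

Let $\psi(b)=\log b$ for $b>0$, and let $\psi(0)=L$. By Lemma 4.1, the expected score is $\mathbb E[K_D\,\psi(K_{D'})]$, and $\mathbb E[1-K_{D'}]=0$. The expected score is thus $\mathbb E[\ell(K_D,K_{D'})]$, where
$$\ell(a,b)=a\,\psi(b)+1-b.$$
For PMI values $a\ne b$,
$$
\ell(a,a)-\ell(a,b)=
\begin{cases}
a\left(\frac ba-1-\log\frac ba\right)&\text{if }a,b>0,\\[2pt]
b&\text{if }a=0,\\[2pt]
a(\log a-1-L)&\text{if }b=0.
\end{cases}
$$
The first two expressions are positive. The third does not arise in case (a), and it is positive in case (b). Lemma 4.2 gives truthfulness. ∎

**Proof of Theorem 5.2.** The inequality just proved is strict. By Lemma 4.2, it remains to determine when the PMI separates posteriors.

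1. The vector $(K_D(y))_y$ is $Q_{-i}$ applied to the vector $(p(\theta|D)/p(\theta))_\theta$. If $Q_{-i}$ has full column rank, $K_D$ determines the posterior.

2. Fix $\theta_0$. By hypothesis, we can distribute the other $|\Theta|-1$ parameter values among the peers' data points so that each point of provider $j$ receives at most $k_j-1$ values.

   Consider a point $d$ of provider $j$, and let $S$ be the set it receives. The likelihood vectors $p(\cdot|\theta)$ for $\theta\in S\cup\{\theta_0\}$ are linearly independent, because they arise from at most $k_j$ columns of $G_j$ by positive row and column scalings. So some function of $d$ has conditional mean $1$ given $\theta_0$, and conditional mean $0$ given each $\theta\in S$.

   Let $H(Y)$ be the product of these functions over all the peers' points. Conditional independence gives $\mathbb E[H(Y)\mid\theta]=\mathbf 1\{\theta=\theta_0\}$. By (2),
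   $$\mathbb E[K_D\,H(Y)]=p(\theta_0|D).$$
   Since $\theta_0$ was arbitrary, $K_D$ determines the posterior.

3. Adding the exponents in the integral that defines $K_D$ gives
   $$K_D(y)=\frac{g(\lambda_D)\,g(\lambda_y)}{g(\lambda_0)\,g(\lambda_D+\lambda_y-\lambda_0)}=\frac{g(\lambda_y)}{g(\lambda_0)}\,h_y(\lambda_D).$$
   Thus $K_{D'}(y)=K_D(y)$ if and only if $h_y(\lambda_{D'})=h_y(\lambda_D)$. The stated condition says exactly that the PMI separates posteriors. ∎

## C Multiple-time data acquisition

**Proof of Theorem 6.1.** IR, budget feasibility and symmetry follow from (1). Day $T$ has either a constant payment or the guarantees of Theorem 5.1.

Fix a day $t<T$. Suppose that the peers are truthful and that provider $i$ holds $D$ and reports $D'$. His history, including the payments received so far, is independent of the data of days $t$ and $t+1$. Given his information, $D_{-i}^{(t)}$ therefore has law $p(y|D)$ and $D_{-i}^{(t+1)}$ has law $p(y)$. By Lemma 4.1, his expected score is $\mathbb E[\ell(K_D,K_{D'})]$, where
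$$\ell(a,b)=\phi(b)-a\,f^*(\phi(b)).$$

If $a>0$, taking $x=1/a$ in the supremum that defines $f^*(\phi(b))$ gives
$$\ell(a,b)\le a\,f(1/a).$$
Equality holds exactly when $1/a$ maximizes the concave differentiable function $x\mapsto x\phi(b)-f(x)$, that is, when $\phi(b)=f'(1/a)=\phi(a)$. If $a=0$, then $\ell(0,b)=\phi(b)\le\phi(0)$, because $f'$ is nondecreasing. In both cases,
$$\ell(a,b)\le\ell(a,a),\quad\text{with equality if and only if }\phi(b)=\phi(a).\tag{3}$$

By Lemma 4.2, the true dataset maximizes the expected payment for day $t$ after every history. A provider's report for day $t$ enters none of his payments for other days. Summing over the days shows that no history-dependent deviation is profitable. ∎

**Proof of Theorem 6.2.** If $f$ is strictly convex, then $\phi$ is strictly decreasing on $[0,\infty)$. So (3) is strict whenever $b\ne a$. By Lemma 4.2, each of the first $T-1$ rounds is sensitive exactly when the PMI separates posteriors. The three numbered arguments in the proof of Theorem 5.2 concern only this property, so they apply unchanged. ∎
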